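\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[noend]{algorithmic}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\renewcommand{\algorithmicensure}{\textbf{Output:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Kbar}{\overline{K}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}

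\begin{document}

\title[Recognising tensor products of polynomials]{Recognising tensor products of polynomials\\ via projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{68W30, 68Q17, 12-08, 11B37, 15A69}
\keywords{composed products, linear recurrences, computer algebra.}

\begin{abstract}
  The tensor product of two univariate polynomials has as its roots the pairwise products of their roots. We prove that recognising tensor products among squarefree polynomials is NP-complete, over the rationals and over every fixed finite field. It is therefore NP-hard to decide whether a matrix is similar to a Kronecker product. For irreducible rational polynomials, in contrast, we show that there are only polynomially many tensor factorisations up to scaling, and we list them in deterministic polynomial time.
\end{abstract}

\maketitle

\section{Introduction}

The tensor product, or composed product, of two monic polynomials $f$ and $g$ is $f\otimes g=\prod_{a,b}(x-ab)$, where $a$ and $b$ run over the roots of $f$ and $g$. It is the characteristic polynomial of a Kronecker product of matrices, and it annihilates the termwise product of two linear recurrence sequences. It occurs in the theory of finite fields \cite{BC87}, in the recognition of matrix groups \cite{LO97}, and in the study of recurrences from enumerative combinatorics \cite{KZ18}. Tensor products can be computed very quickly \cite{BFSS06}, but these applications also call for the inverse operation: given $r$, write it as $f\otimes g$ with $\deg f,\deg g\geq 2$, or show that this is impossible.

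The inverse problem is much less well understood. Brawley and Carlitz \cite{BC87} described the decompositions of irreducible polynomials over finite fields. Leedham-Green and O'Brien \cite{LO97} use tensor factorisations of characteristic polynomials when testing whether a matrix group preserves a tensor decomposition. Schwingel \cite{Sch99} derived conditions on the coefficients in small degrees, and Glasby \cite{Gla01} studied the problem over rings. In characteristic zero, there are algorithms for factorising recurrence sequences by Everest and van der Poorten \cite{EP97} and by Kauers and Zeilberger \cite{KZ18}, the latter based on a search over arrangements of the roots in a grid. As far as we know, neither a polynomial-time algorithm for the general problem nor a hardness result has been available.

In this paper, we determine its complexity. Let $K$ be $\QQ$ or any fixed finite field. We show that it is NP-complete to decide whether a squarefree $r\in K[x]$ is a tensor product, and that the problem stays NP-hard if the factors may have coefficients in the algebraic closure (Theorem~\ref{thm:hard}). We also show that the difficulty disappears for irreducible $r\in\QQ[x]$. Such a polynomial of degree $N$ has at most $2N^4$ factorisations up to scaling, and all of them can be found in deterministic polynomial time (Theorem~\ref{thm:easy}). The algorithm never builds the splitting field. Nor does it run through the subfields of $\QQ[x]/(r)$, of which there can be superpolynomially many \cite{HKN13}.

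\smallskip

Both results come from comparing a finite set with its coordinate projections. Reconstructing a three-dimensional set from three projections is a classical NP-complete problem \cite{Col84,IJ94}, and we hide it among the roots of unity, using the character method for factorisations of cyclic groups \cite{Bru53}. The closest hardness result known to us is that of Abboud, Fischer, Safier and Wallheimer \cite{AFSW25} on recognising sumsets of integers. There the number of representations of an element is left free, whereas a tensor product prescribes it.

\smallskip

After fixing notation in Section~\ref{sec:background}, we express reconstruction from projections as a factorisation problem in a cyclic group in Section~\ref{sec:cylinders}, and turn this into a single polynomial over $K$ in Section~\ref{sec:encoding}. Section~\ref{sec:splitting} explains how to decompose a finite point set into a product of its projections, and Section~\ref{sec:irreducible} applies this to the roots of an irreducible polynomial. Section~\ref{sec:complexity} contains the running time analysis and the main theorems.

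\section{Background}\label{sec:background}

We begin with the basic definitions and with a description of factorisations that does not depend on their scaling.

\begin{convention}
  Throughout, $K$ is either $\QQ$ or a fixed finite field $\FF_q$. We write $\Kbar$ for its algebraic closure, $G:=\Gal(\Kbar/K)$, and $\mu_w\subseteq\Kbar^*$ for the group of $w$-th roots of unity. Input polynomials and their tensor factors are monic with non-zero constant term. They are given by the list of all their coefficients, and running times are measured in bit operations.

  For finite subsets $A,B,S$ of a multiplicative abelian group, $S=A\odot B$ means that multiplication is a bijection $A\times B\to S$. In additive groups we write $S=A\oplus B$.
\end{convention}

\begin{definition}[Tensor factorisation]
  A \emph{tensor factorisation} of $r$ over $K$ is a pair $(f,g)$ of polynomials in $K[x]$ with $r=f\otimes g$, where roots are counted with multiplicity. It is \emph{proper} if $\deg f,\deg g\geq2$. Two factorisations are \emph{equivalent} if one arises from the other by multiplying the roots of $f$ by an element of $K^*$ and dividing the roots of $g$ by the same element. Tensor factorisations over $\Kbar$ are defined in the same way.
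\end{definition}

Let $r\in K[x]$ be squarefree of degree $N$ with root set $\Omega$. Its tensor factorisations over $\Kbar$ are the decompositions $\Omega=A\odot B$, and those over $K$ are the ones in which $A$ and $B$ are $G$-stable. In the latter case, writing $\rho=\alpha(\rho)\beta(\rho)$ defines $G$-equivariant maps $\alpha\colon\Omega\to A$ and $\beta\colon\Omega\to B$.

\begin{definition}
  A \emph{cocycle} is a $G$-equivariant map $u\colon\Omega^2\to\Kbar^*$ with
  \[ u(\rho,\rho')\,u(\rho',\rho'')=u(\rho,\rho'')\qquad\text{for all }\rho,\rho',\rho''\in\Omega. \]
  The cocycle of a tensor factorisation over $K$ is
  \begin{equation}\label{eq:cocycle}
    u(\rho,\rho'):=\frac{\alpha(\rho)}{\alpha(\rho')}=\frac{\alpha(\rho)\beta(\rho')}{\rho'} .
  \end{equation}
  Note that its values are quotients of two roots of $r$.
\end{definition}

The usual proof of Hilbert's Theorem 90 recovers a factorisation from its cocycle.

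\begin{lemma}\label{lem:hilbert90}
  Let $u$ be a cocycle. For some $0\leq j<N$, the $G$-equivariant map
  \[ \alpha_j\colon\Omega\to\Kbar,\qquad \rho\mapsto\sum_{\rho'\in\Omega}u(\rho,\rho')\,(\rho')^j \]
  vanishes nowhere, and then $u(\rho,\rho')=\alpha_j(\rho)/\alpha_j(\rho')$. If $u$ is the cocycle of a tensor factorisation, then $\alpha_j\in K^*\cdot\alpha$ for every such $j$.
\end{lemma}
\begin{proof}
  Fix $\rho\in\Omega$. As the Vandermonde matrix of $\Omega$ is invertible, $\alpha_j(\rho)\neq0$ for some $j<N$. The cocycle identity gives $\alpha_j(\rho)=u(\rho,\rho')\alpha_j(\rho')$ for all $\rho,\rho'$, which proves the first claim. For the second, \eqref{eq:cocycle} shows that $\alpha_j/\alpha$ is constant on $\Omega$. By equivariance, the constant is fixed by $G$.
\end{proof}

Our hardness proof starts from the following problem.

\begin{theorem}[{\cite{Col84}}]\label{thm:colbourn}
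  Given a tripartite graph together with its three parts, it is NP-complete to decide whether its edge set can be partitioned into triangles.
\end{theorem}

\section{Common factors of three cylinders}\label{sec:cylinders}

In this section, we attach three subsets of a cyclic group to a tripartite graph. They have a common factor exactly when the graph can be partitioned into triangles.

Call a tripartite graph \emph{balanced} if every vertex has equally many neighbours in each of the two other parts. This is necessary for a triangle partition, and it implies that any two parts are joined by the same number of edges.

\begin{convention}\label{conv:graph}
  Set $c:=2$ if $K=\QQ$ and $c:=q$ if $K=\FF_q$. Fix a balanced tripartite graph without isolated vertices, with parts $X_j=\{1,\dots,n_j\}$, where $n_j\geq2$ for $j=1,2,3$. Let $E_i$ be the set of edges between the two parts other than $X_i$, and assume that $h:=|E_1|=|E_2|=|E_3|$ is prime. Note that $n_j\leq h$.

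  Fix primes $ch<\ell_1<\ell_2<\ell_3$, regard $X_j$ as a subset of $\ZZ/\ell_j$, and put
  \[ C:=\ZZ/\ell_1\times\ZZ/\ell_2\times\ZZ/\ell_3,\qquad w:=\ell_1\ell_2\ell_3 . \]
  Let $\pi_i$ be the projection of $C$ which forgets the $i$-th coordinate, let $H_i$ be its kernel, and let $D_i:=\pi_i^{-1}(E_i)$ be the \emph{cylinder} over $E_i$. Thus $|D_i|=h\ell_i$.
\end{convention}

\begin{lemma}\label{lem:cylinders}
  The following are equivalent:
  \begin{enumerate}[leftmargin=*]
  \item The graph can be partitioned into triangles.
  \item There is $T\subseteq C$ with $D_i=H_i\oplus T$ for $i=1,2,3$.
  \item There are $W,U_1,U_2,U_3\subseteq C$ with $|W|\geq2$ and $D_i=U_i\oplus W$ for $i=1,2,3$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The equation $D_i=H_i\oplus T$ says that $\pi_i$ maps $T$ bijectively onto $E_i$. For all three $i$ together, it says that $T$ is a set of triangles which uses every edge once. Hence (1) and (2) are equivalent, and they imply (3) because $|T|=h\geq2$.

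  Now assume (3). As $|W|$ divides all three numbers $h\ell_i$ and $h$ is prime, we have $|W|=h$ and $|U_i|=\ell_i$. We first show that $U_i$ is a coset of $H_i$.

  Let $\zeta_j\in\CC$ be a primitive $\ell_j$-th root of unity and let $\chi_j$ be the character $z\mapsto\zeta_j^{z_j}$ of $C$. For a character $\chi$ and $Y\subseteq C$ write $\chi(Y):=\sum_{y\in Y}\chi(y)$, so that $\chi(D_i)=\chi(U_i)\chi(W)$. If $\chi$ is non-trivial on $H_i$, then $\chi(D_i)=0$.

  A sum of $\ell_i$-th roots of unity vanishes only if all of them occur equally often. As $0<h<\ell_i$, we get $\chi_i(W)\neq0$ and thus $\chi_i(U_i)=0$. So for each $a\in\ZZ/\ell_i$ there is exactly one element $y^{(a)}\in U_i$ with $i$-th coordinate $a$.

  Next let $\{i,j,k\}=\{1,2,3\}$ and $\chi:=\chi_i\chi_j$. Then $\chi(D_k)$ is $\ell_k$ times the sum of the numbers $\zeta_i^a\zeta_j^b$ over the edges in $E_k$ with endpoints $a\in X_i$ and $b\in X_j$. The numbers $\zeta_i^a\zeta_j^b$ with $a,b\neq0$ form a $\QQ$-basis of $\QQ(\zeta_i,\zeta_j)$. Therefore $\chi(D_k)\neq0$, and so $\chi(W)\neq0$. It follows that
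  \[ 0=\chi(U_i)=\sum_{a=0}^{\ell_i-1}\chi_j\big(y^{(a)}\big)\,\zeta_i^a . \]
  The minimal polynomial of $\zeta_i$ over $\QQ(\zeta_j)$ is $1+x+\dots+x^{\ell_i-1}$, so the coefficients $\chi_j(y^{(a)})$ are all equal. Thus the $j$-th coordinate is constant on $U_i$ for both $j\neq i$, that is, $U_i=v^{(i)}+H_i$ for some $v^{(i)}\in C$.

  Consequently, $\pi_i$ maps $W+v^{(i)}$ bijectively onto $E_i$, and it remains to match the three shifts. For $a\in X_j$ let $d_j(a)$ be the number of neighbours of $a$ in either of the other parts, and set $d_j(a):=0$ on the rest of $\ZZ/\ell_j$. For both $i\neq j$ and all $b\in\ZZ/\ell_j$, we have
  \[ \big|\{z\in W\mid z_j=b\}\big|=d_j\big(b+v^{(i)}_j\big). \]
  Since $d_j(0)=0\neq d_j(1)$ and $\ell_j$ is prime, $d_j$ has no non-zero period. So $v_j:=v^{(i)}_j$ does not depend on $i\neq j$, and $T:=W+(v_1,v_2,v_3)$ satisfies (2).
\end{proof}

\section{Encoding projections in a polynomial}\label{sec:encoding}

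We now merge the three cylinders into the root set of one polynomial. To this end, we identify $C$ with $\mu_w$ and move each cylinder into its own coset of $\mu_w$. In order to obtain a polynomial over $K$, all Galois conjugates have to be included as well. The cosets are chosen so that they satisfy no unintended relations.

\begin{definition}\label{def:separating}
  Let $F/K$ be a finite Galois extension containing $\mu_w$, with Galois group $\Gamma$, and set $\Lambda:=\{1,2,3\}\times\Gamma$. Given $t_0,\dots,t_3\in F^*$ and $\lambda=(i,\sigma)\in\Lambda$, write $t_\lambda:=\sigma(t_i)$.

  A tuple $(\lambda_1,\dots,\lambda_4,\tau_1,\dots,\tau_4)\in\Lambda^4\times\Gamma^4$ is \emph{trivial} if $\{\lambda_1,\lambda_2\}=\{\lambda_3,\lambda_4\}$ and $\{\tau_1,\tau_2\}=\{\tau_3,\tau_4\}$ as multisets. We call $(t_0,\dots,t_3)$ \emph{separating} if
  \begin{equation}\label{eq:quotient}
    \frac{t_{\lambda_1}t_{\lambda_2}\,\tau_1(t_0)\tau_2(t_0)}{t_{\lambda_3}t_{\lambda_4}\,\tau_3(t_0)\tau_4(t_0)}\notin\mu_w
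  \end{equation}
  for every non-trivial tuple.
\end{definition}

Over finite fields we rely on two results of Shoup \cite{Sho90,Sho92}. For a fixed prime $p$, one can construct the field $\FF_{p^n}$, and a list of its elements which contains a generator of $\FF_{p^n}^*$, deterministically in time polynomial in $n$.

\begin{lemma}\label{lem:separating}
  An extension $F/K$ as above and a separating tuple $(t_0,\dots,t_3)$ can be computed deterministically in time polynomial in $w$.
\end{lemma}
\begin{proof}
  With $e:=[F:K]$, there are at most $81e^8$ non-trivial tuples, so any candidate can be tested efficiently. It suffices to give a list of polynomially many candidates which contains a separating one.

  Suppose that $K=\QQ$. Take $F=\QQ(\zeta)$ for a primitive $w$-th root of unity $\zeta$, and $t_i=a_i-\zeta$ with $a_i\in\ZZ$. For a non-trivial tuple, consider the difference of the $w$-th powers of the numerator and the denominator in \eqref{eq:quotient}. It is a polynomial in $a_0,\dots,a_3$ of degree at most $4w$. It is non-zero by unique factorisation, because the linear polynomials $a_i-\sigma(\zeta)$ are pairwise non-proportional. The product of all these differences is therefore non-zero at some point of $\{0,\dots,324we^8\}^4$.

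  Suppose that $K=\FF_q$. Let $e$ be the least positive multiple of $|(\ZZ/w)^*|$ with
  \[ q^e-1\geq 2w\,q^{3e/4}\,M,\qquad\text{where } M:=81e^8+1 . \]
  Then $e=\mathcal O(w)$, and $F:=\FF_{q^e}$ contains $\mu_w$. We try $t_i=\theta^{a_i}$ for all non-zero $\theta$ in Shoup's list and all $a\in\{1,\dots,M\}^4$. If $\theta$ generates $F^*$, then a tuple violates \eqref{eq:quotient} exactly when
  \begin{equation}\label{eq:congruence}
    w\,(m_0a_0+\dots+m_3a_3)\equiv0\pmod{q^e-1}.
  \end{equation}
  Here $m_i$ has one summand $\pm q^j$, $0\leq j<e$, for each conjugate of $t_i$ in \eqref{eq:quotient}.

  Take a non-trivial tuple and cancel the factors with equal labels in the numerator and denominator. At most two conjugates of $t_1,t_2,t_3$ remain on each side, and equally many conjugates of $t_0$ remain on both sides. So some $t_i$ which still occurs does so either on one side only, or equally often on both sides. Multiplying $m_i$ by a power of $q$ shifts its at most four exponents cyclically modulo $e$, so we can move all of them into $[0,3e/4]$. The resulting integer has absolute value at most $2q^{3e/4}$. It is non-zero by the choice of $i$, as a sum of two powers of $q$ determines the multiset of its two exponents.

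  Hence $wm_i$ has additive order at least $M$ modulo $q^e-1$, and \eqref{eq:congruence} has at most $M^3$ solutions in $\{1,\dots,M\}^4$. As $81e^8M^3<M^4$, some $a$ avoids all these congruences.
\end{proof}

The next lemma will show that, in any factorisation, each of the two labels $\lambda$ and $\tau$ is carried by one factor alone.

\begin{lemma}\label{lem:grid}
  Let $\psi$ be a function on $A\times B$ such that $\{\psi(a,b),\psi(a',b')\}=\{\psi(a,b'),\psi(a',b)\}$ as multisets for all $a,a'\in A$ and $b,b'\in B$. Then $\psi$ depends only on its first argument or only on its second.
\end{lemma}
\begin{proof}
  If $\psi(a,b)\neq\psi(a',b)$, then the hypothesis forces $\psi(a,b')=\psi(a,b)$ for all $b'$. Now suppose that $\psi(\cdot,b)$ is non-constant for some $b$. Then every $a\in A$ has such a partner $a'$, so $\psi$ depends only on its first argument. Otherwise it depends only on its second.
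\end{proof}

\begin{algorithm}[encoding a tripartite graph]\label{algo:encode}\
  \begin{algorithmic}[1]
    \REQUIRE{a tripartite graph with its three parts.}
    \ENSURE{a squarefree $r\in K[x]$, which has a proper tensor factorisation over $K$ if the graph can be partitioned into triangles, and has none over $\Kbar$ otherwise.}
    \IF{the graph is not balanced}
    \RETURN{$x-1$.}
    \ENDIF
    \STATE\label{step:pad} Delete all isolated vertices. Add at least two disjoint triangles on new vertices, and continue adding them until $h$ is prime.
    \STATE Take the three smallest primes $\ell_1<\ell_2<\ell_3$ above $ch$, and form the cylinders $D_1,D_2,D_3\subseteq C$ as in Convention~\ref{conv:graph}.
    \STATE Using Lemma~\ref{lem:separating}, compute $F$, $\Gamma$ and a separating tuple $(t_0,\dots,t_3)$. Pick an isomorphism $\varphi\colon C\to\mu_w$.
    \STATE For $\lambda=(i,\sigma)\in\Lambda$ and $\tau\in\Gamma$, set
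    \[ \Omega_{\lambda,\tau}:=t_\lambda\cdot\tau\big(t_0\,\varphi(D_i)\big)\subseteq F^*. \]
    \RETURN{$r:=\prod_{\lambda,\tau}\prod_{\rho\in\Omega_{\lambda,\tau}}(x-\rho)$.}
  \end{algorithmic}
\end{algorithm}

\begin{proof}[Correctness of Algorithm~\ref{algo:encode}]
  An unbalanced graph has no triangle partition, and Line~\ref{step:pad} does not affect the existence of one. So we may assume that we are in the setting of Convention~\ref{conv:graph}.

  The group $\Gamma$ permutes the blocks $\Omega_{\lambda,\tau}$, so $r\in K[x]$. Each block lies in the coset $t_\lambda\tau(t_0)\mu_w$. These cosets are distinct, by \eqref{eq:quotient} with $\lambda_2=\lambda_4$ and $\tau_2=\tau_4$. Thus $r$ is squarefree, and each element $\rho$ of its root set $\Omega$ has well-defined labels $\lambda(\rho)$ and $\tau(\rho)$.

  Suppose first that the graph has a triangle partition, and let $T$ be as in Lemma~\ref{lem:cylinders}(2). The sets
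  \[ A:=\bigcup_{(i,\sigma)\in\Lambda}\sigma(t_i)\,\mu_{\ell_i},\qquad B:=\bigcup_{\tau\in\Gamma}\tau\big(t_0\,\varphi(T)\big) \]
  are $\Gamma$-stable and have at least two elements each. As $\mu_{\ell_i}=\tau(\varphi(H_i))$ for every $\tau$, we have $\sigma(t_i)\mu_{\ell_i}\odot\tau(t_0\varphi(T))=\Omega_{(i,\sigma),\tau}$. Hence $\Omega=A\odot B$ is a proper tensor factorisation over $K$.

  Conversely, let $\Omega=A\odot B$ with $A,B\subseteq\Kbar^*$ and $|A|,|B|\geq2$. Since $(ab)(a'b')=(ab')(a'b)$ and the tuple $(t_0,\dots,t_3)$ is separating, Lemma~\ref{lem:grid} applies to both $\lambda(ab)$ and $\tau(ab)$. After swapping $A$ and $B$ if necessary, $\lambda(ab)$ depends only on $a$. We claim that there are $A_1,A_2,A_3\subseteq A$ and $B'\subseteq B$ with
  \begin{equation}\label{eq:common}
    |B'|\geq2\qquad\text{and}\qquad t_it_0\,\varphi(D_i)=A_i\odot B'\quad\text{for }i=1,2,3 .
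  \end{equation}
  If $\tau(ab)$ also depends only on $a$, then this holds with $B'=B$. Otherwise $\tau(ab)$ depends only on $b$, and we obtain partitions $A=\bigcup_\lambda A_\lambda$ and $B=\bigcup_\tau B_\tau$ with $\Omega_{\lambda,\tau}=A_\lambda\odot B_\tau$. All $B_\tau$ have the same size. If it is at least two, then \eqref{eq:common} holds with $B'=B_{\mathrm{id}}$.

  If instead all $B_\tau$ are singletons, then $\tau(\varphi(D_2))$ is a translate of $\varphi(D_2)$ for every $\tau\in\Gamma$. Some $\tau$ acts on $\mu_w$ as the $c$-th power map, so $cD_2$ is a translate of $D_2$ in $C$. Taking first coordinates, $cX_1$ is a translate of $X_1=\{1,\dots,n_1\}$ in $\ZZ/\ell_1$. But $X_1$ contains two consecutive residues and $cX_1$ does not, as $c\geq2$ and $cn_1<\ell_1$. This contradiction proves the claim.

  Finally, pick $b\in B'$. By \eqref{eq:common}, the sets $b^{-1}B'$ and $(t_it_0)^{-1}bA_i$ are contained in $\mu_w$. Their preimages under $\varphi$ satisfy Lemma~\ref{lem:cylinders}(3), so the graph has a triangle partition.
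\end{proof}

\section{Splitting finite sets via projections}\label{sec:splitting}

We now turn to the algorithm for irreducible polynomials. This section deals with its combinatorial part, which is to find all ways of writing a finite point set as a Cartesian product in suitable linear coordinates.

\begin{definition}
  Let $S$ be a non-empty finite subset of a $\QQ$-vector space, and let $V_S$ be the span of its differences. A \emph{splitting} of $S$ is a linear map $P\colon V_S\to V_S$ with $P^2=P$ and
  \[ s'+P(s-s')\in S\qquad\text{for all }s,s'\in S. \]
\end{definition}

The following algorithm first finds coordinates in which all splittings are diagonal, and then glues the coordinate projections together one at a time. In given coordinates, the decomposition of a finite relation into prime factors is well known, see \cite{OKA08}. We write $[j]:=\{1,\dots,j\}$, and $p_I$ for the projection of $\QQ^d$ onto the coordinate subspace indexed by $I\subseteq[d]$.

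\begin{algorithm}[listing splittings]\label{algo:split}\
  \begin{algorithmic}[1]
    \REQUIRE{a non-empty finite set $S\subseteq\QQ^n$.}
    \ENSURE{all splittings of $S$, of which there are at most $|S|$.}
    \STATE Translate $S$ so that its lexicographically smallest element is $0$.
    \STATE\label{step:basis} Among the non-zero elements of $S$ which are not a sum of two non-zero elements of $S$, choose a basis of $V_S$. Use it to identify $V_S$ with $\QQ^d$.
    \STATE $\mathcal I:=\emptyset$.
    \FOR{$j=1,\dots,d$}
    \STATE Keep only those $I\in\mathcal I$ with $|p_{[j]}(S)|=|p_I(S)|\cdot|p_{[j]\setminus I}(S)|$.
    \STATE Add the set $[j]\setminus\bigcup_{I\in\mathcal I}I$ to $\mathcal I$.
    \ENDFOR
    \RETURN{the maps $p_J$, where $J$ runs over all unions of members of $\mathcal I$.}
  \end{algorithmic}
\end{algorithm}

\begin{proof}[Correctness of Algorithm~\ref{algo:split}]
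  Translations do not change the splittings. If $s\in S$ is a sum of two non-zero elements of $S$, then both are lexicographically smaller than $s$. By induction, the elements considered in Line~\ref{step:basis} therefore span $V_S$. If $P$ is a splitting and $s\in S$, then $Ps$ and $s-Ps$ lie in $S$, because $0\in S$. So $Ps\in\{0,s\}$ for every basis vector $s$, and $P=p_J$ for some $J\subseteq[d]$.

  Put $S_j:=p_{[j]}(S)$, and say that $I\subseteq[j]$ \emph{splits} $S_j$ if $S_j=p_I(S)\times p_{[j]\setminus I}(S)$. This is the condition tested in the loop, and $p_J$ is a splitting if and only if $J$ splits $S_d$. The condition says that for $s,s'\in S_j$, the vector which agrees with $s$ on $I$ and with $s'$ elsewhere lies in $S_j$. Hence the sets splitting $S_j$ are closed under complements and intersections, and so they form a Boolean algebra.

  We show by induction that $\mathcal I$ is the set of its atoms after iteration $j$. Let $I$ be an atom for $S_j$ with $j\notin I$. Then $I$ splits $S_{j-1}$, so it contains an atom $I'$ for $S_{j-1}$. As $p_I(S)=p_{I'}(S)\times p_{I\setminus I'}(S)$, the set $I'$ splits $S_j$, and so $I=I'$. Conversely, an atom for $S_{j-1}$ which splits $S_j$ is an atom for $S_j$. The one remaining atom contains $j$ and is the complement of the others.

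  At the end, $S=\prod_{I\in\mathcal I}p_I(S)$. Each factor contains $0$ and a basis vector, so $2^{|\mathcal I|}\leq|S|$.
\end{proof}

\section{Factorising irreducible polynomials}\label{sec:irreducible}

In this section, we compute the cocycles of all tensor factorisations of an irreducible rational polynomial. We first determine them up to roots of unity by means of splittings, and then find the missing roots of unity by solving linear congruences.

\begin{convention}
  For this section, let $K=\QQ$ and $\Kbar\subseteq\CC$. Let $r\in\QQ[x]$ be irreducible of degree $N$ with root set $\Omega$, and fix $\rho_0\in\Omega$. Let $V$ be the $\QQ$-vector space with generators $s_\rho$, $\rho\in\Omega$, and relations
  \[ s_{\rho_1}+s_{\rho_2}=s_{\rho_3}+s_{\rho_4}\qquad\text{whenever }\frac{\rho_1\rho_2}{\rho_3\rho_4}\text{ is a root of unity}. \]
  Put $S:=\{s_\rho\mid\rho\in\Omega\}$.
\end{convention}

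The group $G$ acts on $V$ through a finite quotient, by permuting the generators. The quotient of $\Kbar^*$ by its roots of unity is a $\QQ$-vector space, and $s_\rho\mapsto\rho$ defines a linear map from $V$ to it. Therefore
\begin{equation}\label{eq:torsion}
  s_\rho=s_{\rho'}\quad\Longrightarrow\quad\rho/\rho'\text{ is a root of unity}.
\end{equation}
The space $V$ only records relations between four roots at a time. The next lemma shows that this is enough, thanks to the irreducibility of $r$.

\begin{lemma}\label{lem:factorSplits}
  For every tensor factorisation of $r$ over $\QQ$ there is a splitting $P$ of $S$ with
  \[ s_{\rho'}+P(s_\rho-s_{\rho'})=s_{\alpha(\rho)\beta(\rho')}\qquad\text{for all }\rho,\rho'\in\Omega. \]
\end{lemma}
\begin{proof}
  Write $\Omega=A\odot B$. By the relations in $V$, the vector $s_{ab}-s_{a'b}$ does not depend on $b\in B$, and the vector $s_{ab}-s_{ab'}$ does not depend on $a\in A$. Let $V_A$ and $V_B$ be the spans of the vectors of the first and second kind respectively. Then $V_S=V_A+V_B$. We claim that $V_A$ and $V_B$ are orthogonal for any $G$-invariant positive definite inner product on $V$.

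  The space $V_B$ is spanned by the vectors
  \[ y_b:=\frac1{|B|}\sum_{b'\in B}(s_{ab}-s_{ab'}),\qquad b\in B. \]
  As $y_b$ does not depend on $a$, it is fixed by the stabiliser $G_b$ of $b$. Since $r$ is irreducible, $G$ acts transitively on $A\times B$, and so $G_b$ acts transitively on $A$. Thus the average of $s_{ab}-s_{a'b}$ over $G_b$ is zero. It follows that $y_b$ is orthogonal to $V_A$, which proves the claim.

  Hence $V_S=V_A\oplus V_B$. Let $P$ be the projection onto $V_A$ along $V_B$. For $\rho=ab$ and $\rho'=a'b'$, we get $P(s_\rho-s_{\rho'})=s_{ab'}-s_{a'b'}$, as required.
\end{proof}

Next we bound the ambiguity caused by roots of unity. The trace argument in the proof is a standard way of showing that radicals are linearly independent, compare \cite{Kne75}.

\begin{lemma}\label{lem:torsionCocycles}
  At most $2N^3$ cocycles take all their values in the roots of unity.
\end{lemma}
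\begin{proof}
  Let $L:=\QQ(\rho_0)$, and let $R$ be the group of all $\gamma\in L^*$ which have a positive power in $\QQ$. Given a cocycle $u$ as in the statement, take $\alpha_j$ from Lemma~\ref{lem:hilbert90}. All conjugates of $\gamma:=\alpha_j(\rho_0)\in L$ agree up to roots of unity, so $\gamma\in R$. As $G$ is transitive on $\Omega$, the class of $\gamma$ in $R/\QQ^*$ determines $u$. It therefore suffices to bound $|R/\QQ^*|$.

  Let $m$ be the number of roots of unity in $L$, and set $L_0:=\QQ(\mu_m)\subseteq L$. Since $[L_0:\QQ]\geq\sqrt{m/2}$, we have $m\leq2N^2$.

  Let $\gamma\in R$ have degree $k$ over $L_0$. The product of its conjugates over $L_0$ is $\xi\gamma^k$ for a root of unity $\xi$. Then $\xi$ lies in $L$ and thus in $L_0$, so $\gamma^k\in L_0$, and the minimal polynomial of $\gamma$ over $L_0$ is $x^k-\gamma^k$. In particular, $\Tr_{L/L_0}(\gamma)=0$ unless $\gamma\in L_0$. Elements of $R$ which are distinct modulo $L_0^*$ are therefore linearly independent over $L_0$, as one sees by dividing a relation by one of them and taking the trace. This gives $[R:R\cap L_0^*]\leq[L:L_0]$.

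  Complex conjugation defines a homomorphism $R\cap L_0^*\to\mu_m$, $\gamma\mapsto\gamma/\overline\gamma$. An element $\gamma$ of its kernel is real, and so are all its conjugates because $L_0/\QQ$ is abelian. Then $\sigma\mapsto\sigma(\gamma)/\gamma\in\{\pm1\}$ is a character of $\Gal(L_0/\QQ)$, and it determines $\gamma$ modulo $\QQ^*$. Altogether,
  \[ |R/\QQ^*|\leq[L:L_0]\cdot m\cdot[L_0:\QQ]=mN\leq2N^3.\qedhere \]
\end{proof}

\begin{algorithm}[tensor factorisations of an irreducible polynomial]\label{algo:main}\
  \begin{algorithmic}[1]
    \REQUIRE{an irreducible polynomial $r\in\QQ[x]$ of degree $N$.}
    \ENSURE{a list of at most $2N^4$ tensor factorisations of $r$ over $\QQ$ which meets every equivalence class.}
    \STATE\label{step:relations} Compute $V$ and $S$, and list the splittings of $S$ using Algorithm~\ref{algo:split}.
    \FOR{each splitting $P$}
    \STATE\label{step:corner} For one pair $(\rho,\rho')$ in each $G$-orbit on $\Omega^2$, find $\eta\in\Omega\cap\QQ(\rho,\rho')$ with $s_\eta=s_{\rho'}+P(s_\rho-s_{\rho'})$. If this fails for some pair, go on to the next $P$.
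    \STATE Let $u_0\colon\Omega^2\to\Kbar^*$ be the $G$-equivariant map with $u_0(\rho,\rho')=\eta/\rho'$ on the chosen pairs.
    \STATE\label{step:congruences} List all cocycles $u$ for which $u/u_0$ takes its values in the roots of unity.
    \FOR{each such $u$}
    \STATE Compute $\alpha_j$ as in Lemma~\ref{lem:hilbert90}, and the minimal polynomials $f$ of $\alpha_j(\rho_0)$ and $g$ of $\rho_0/\alpha_j(\rho_0)$ over $\QQ$.
    \STATE If $\deg f\cdot\deg g=N$, record $(f,g)$.
    \ENDFOR
    \ENDFOR
    \RETURN{the recorded pairs.}
  \end{algorithmic}
\end{algorithm}

\begin{proof}[Correctness of Algorithm~\ref{algo:main}]
  The map $u_0$ is well-defined, as the stabiliser of $(\rho,\rho')$ fixes $\eta$. If $(f,g)$ is recorded, then $f\otimes g\in\QQ[x]$ is monic of degree $N$ and vanishes at $\rho_0$, so it equals $r$. There are at most $|S|\leq N$ splittings. Any two cocycles in Line~\ref{step:congruences} differ by a cocycle as in Lemma~\ref{lem:torsionCocycles}, so at most $2N^4$ pairs are recorded.

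  Now take any tensor factorisation over $\QQ$, with cocycle $u$, and let $P$ be its splitting from Lemma~\ref{lem:factorSplits}. Line~\ref{step:corner} succeeds for this $P$, because the root $\alpha(\rho)\beta(\rho')$ lies in $\QQ(\rho,\rho')$ by equivariance. By \eqref{eq:torsion}, the chosen $\eta$ agrees with this root up to a root of unity. So by \eqref{eq:cocycle}, the cocycle $u$ is listed in Line~\ref{step:congruences}. By Lemma~\ref{lem:hilbert90}, the resulting map $\alpha_j$ is a non-zero rational multiple of $\alpha$. As $G$ is transitive on $A$ and on $B$, the pair $(f,g)$ obtained from it is equivalent to the given factorisation, and it is recorded.
\end{proof}

\begin{example}
  The roots of $r=x^4-4x^3-16x^2-8x+4$ are $(1\pm\sqrt2)(1\pm\sqrt3)$. Here $S$ is the vertex set of a parallelogram. Its two splittings other than $0$ and the identity lead to
  \[ r=(x^2-2x-1)\otimes(x^2-2x-2) \]
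  and to the same factors in the opposite order. For $r=x^4+1$, on the other hand, $S$ is a single point, and all the work happens in Line~\ref{step:congruences}. It produces the inequivalent factorisations
  \[ x^4+1=(x^2-2x+2)\otimes\big(x^2-\tfrac12\big)=(x^2-2x+2)\otimes\big(x^2+\tfrac12\big). \]
\end{example}

\section{Complexity}\label{sec:complexity}

It remains to check that Algorithms~\ref{algo:encode} and~\ref{algo:main} run in polynomial time. We use the following standard facts on computing with algebraic numbers and finite abelian groups.

\begin{proposition}[{\cite{Len83,Len92,KB79}}]\label{prop:standard}
  The following tasks can be carried out in deterministic polynomial time:
  \begin{enumerate}[leftmargin=*]
  \item arithmetic, minimal polynomials, primitive elements and factorisation of polynomials over a number field given by a defining polynomial,
  \item finding a solution of a system of linear congruences, if there is one, and generators for the solutions of the homogeneous system.
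  \end{enumerate}
\end{proposition}

\begin{theorem}\label{thm:hard}
  Let $K$ be $\QQ$ or a fixed finite field. It is NP-complete to decide whether a squarefree polynomial $r\in K[x]$ has a proper tensor factorisation over $K$. It is NP-hard to decide whether it has one over $\Kbar$.
\end{theorem}
\begin{proof}
  By Bertrand's postulate, the numbers $h$ and $w$ in Algorithm~\ref{algo:encode} are polynomially bounded in the size of the graph. Lemma~\ref{lem:separating} supplies $F$ and $(t_0,\dots,t_3)$ in polynomial time. A generator of $\mu_w$ is given by $\zeta$ if $K=\QQ$, and is found among the elements $\theta^{(q^e-1)/w}$ if $K=\FF_q$. The output is a product of $[F:K]^2h(\ell_1+\ell_2+\ell_3)$ linear factors of polynomial size over $F$. So Algorithm~\ref{algo:encode} is a deterministic polynomial-time reduction, and both hardness claims follow from Theorem~\ref{thm:colbourn}.

  A proposed factorisation $(f,g)$ can be verified by computing the characteristic polynomial of the Kronecker product of the two companion matrices. Over $\FF_q$, this proves membership in NP. Over $\QQ$, we also need a factorisation of polynomial size.

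  Let $H$ be the largest logarithmic Weil height of a root of $r$, which is polynomially bounded in the size of $r$. By Lemma~\ref{lem:hilbert90}, every factorisation is equivalent to one with $\alpha=\alpha_j$. By \eqref{eq:cocycle}, each value $\alpha_j(\rho)$ is a sum of $N$ terms, each of which is a product of at most $N+1$ roots of $r$ or their inverses. Its height is thus at most $\log N+N(N+1)H$, and that of $\rho/\alpha_j(\rho)$ is larger by at most $H$. The height of a monic polynomial of degree $n$ is at most $n\log2$ plus the sum of the heights of its roots, see \cite[Chapter~1]{BG06}. Hence $f$ and $g$ have polynomial size.
\end{proof}

\begin{corollary}
  Over $\QQ$ and over every fixed finite field, the following problems are NP-hard:
  \begin{enumerate}[leftmargin=*]
  \item Decide whether an invertible matrix is similar to a Kronecker product of two square matrices, each of size at least $2$.
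  \item Given a linear recurrence sequence of order $N$ by its recurrence and initial values, decide whether it is the termwise product of two linear recurrence sequences of orders $m,n\geq2$ with $mn=N$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  Let $r$ be squarefree of degree $N$ with root set $\Omega$. For (1), take its companion matrix. The characteristic polynomial of a Kronecker product is the tensor product of the characteristic polynomials, and matrices with the same squarefree characteristic polynomial are similar. So the answer is positive if and only if $r$ has a proper tensor factorisation.

  For (2), take the sequence $k\mapsto\sum_{\rho\in\Omega}\rho^k$, whose minimal polynomial is $r$. If $r=f\otimes g$, then it is the product of the corresponding sequences for $f$ and $g$. Conversely, suppose that it is a product of sequences with minimal polynomials $f$ and $g$, where $\deg f\cdot\deg g=N$. Then $f\otimes g$ annihilates it and has degree $N$, so $f\otimes g=r$.
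\end{proof}

\begin{theorem}\label{thm:easy}
  An irreducible polynomial $r\in\QQ[x]$ of degree $N$ has at most $2N^4$ equivalence classes of tensor factorisations over $\QQ$. Algorithm~\ref{algo:main} finds a member of each of them in deterministic polynomial time.
\end{theorem}
\begin{proof}
  Only the running time is left to prove. A field generated by at most four roots of $r$ has degree at most $N^4$. By Proposition~\ref{prop:standard}(1), we can construct all such fields in polynomial time, by factorising $r$ repeatedly. We index the roots by isolating discs in $\CC$, which lets us identify the same root in different fields. This also gives the $G$-orbits on $\Omega^2$ and $\Omega^3$, and the sets $\Omega\cap\QQ(\rho,\rho')$.

  A field of degree at most $N^4$ contains at most $2N^8$ roots of unity, which we list by factorising $x^k-1$ for $k\leq2N^8$. We can therefore test all $N^4$ possible relations of $V$. The rest of Line~\ref{step:relations}, including Algorithm~\ref{algo:split}, is linear algebra over $\QQ$ on data of polynomial size. An equivariant map on $\Omega^2$ is stored as one polynomial in $\rho,\rho'$ for each orbit, so it can be evaluated at every pair.

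  Consider Line~\ref{step:congruences}. For $k=2,3$, let $\mathcal E_k$ be the group of $G$-equivariant maps from $\Omega^k$ to the roots of unity. It is the product, over representatives $(\rho_1,\dots,\rho_k)$ of the orbits, of the groups of roots of unity in $\QQ(\rho_1,\dots,\rho_k)$. These are cyclic groups whose elements we have listed. Put
  \[ (\delta u)(\rho,\rho',\rho''):=\frac{u(\rho,\rho')\,u(\rho',\rho'')}{u(\rho,\rho'')}. \]
  We need all $\varepsilon\in\mathcal E_2$ with $\delta\varepsilon=(\delta u_0)^{-1}$, and then $u=u_0\varepsilon$. There are none unless $\delta u_0\in\mathcal E_3$, in which case this is a system of linear congruences. Proposition~\ref{prop:standard}(2) yields one solution, if there is any, and generators of the kernel of $\delta\colon\mathcal E_2\to\mathcal E_3$. By Lemma~\ref{lem:torsionCocycles}, the kernel has at most $2N^3$ elements, so we can enumerate it.

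  Finally, $\alpha_j(\rho_0)$ is a sum of traces from the fields $\QQ(\rho_0,\rho')$ to $\QQ(\rho_0)$, one for each irreducible factor of $r$ over $\QQ(\rho_0)$. Thus each of the at most $2N^4$ passes through the inner loop takes polynomial time.
\end{proof}

\begin{remark}[Scope of the results]
  The polynomials produced by Algorithm~\ref{algo:encode} have many pairs of roots whose quotient is a root of unity. We do not know the complexity of the problem for reducible rational polynomials without such pairs. Likewise, the hard instances of the matrix problem generate cyclic groups. They do not settle the complexity of tensor decomposition for the absolutely irreducible matrix groups that are the main concern of \cite{LO97}. We have made no attempt to optimise the exponents in Theorem~\ref{thm:easy}.
\end{remark}

\end{document}
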